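\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\V}{\mathcal{V}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Fs}{F^{\mathrm{std}}}
\newcommand{\Fp}{F^{\mathrm{prod}}}
\newcommand{\Fc}{F^{\mathrm{cub}}}
\newcommand{\sfa}{\mathsf{a}}
\newcommand{\sfb}{\mathsf{b}}
\newcommand{\sfk}{\mathsf{k}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Stability of the lattice BGK scheme around a uniform flow]{Stability of the lattice BGK scheme around a uniform flow: sharp laws and a cubic barrier}
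\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The lattice BGK scheme for isothermal fluids is linearized around a uniform flow on the D2Q9, D3Q19 and D3Q27 lattices.
With the standard equilibrium, we prove that small non-zero speeds are stable at every positive viscosity $\nu$, and that the critical speed is of exact order $\nu^{1/2}$ as $\nu\to0$.
No equilibrium with the usual weights, the lattice symmetries and the exact Euler fluxes does better than $\nu^{1/3}$, and the product equilibrium attains this order.
The proofs rest on the multiple roots of the characteristic polynomial at zero viscosity, where its Cohn--Schur transform vanishes.
\end{abstract}

\maketitle

AMS2020: 65M12, 76M28

\section{Introduction}

This paper concerns the $\ell^2$ stability of the lattice BGK scheme of Qian, d'Humi\`eres and Lallemand \cite{qian}, which is the basic lattice Boltzmann method for fluid flows.
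The scheme is known in practice to fail when the viscosity $\nu$ is too small for the flow velocity $u$.
The simplest form of the question goes back to Sterling and Chen \cite{sterling}: for which pairs $(\nu,u)$ is the uniform flow linearly stable?
Three lines of work bear on it.

The first one computes the spectrum of the amplification matrix on a grid of wave numbers \cite{sterling,lallemand}; see \cite{derosis} for a recent example.
Such computations indicate that the critical speed decreases with the viscosity and that terms of higher order in the equilibrium can raise it \cite{siebert}.
Wissocq, Sagaut and Boussuge \cite{wissocq} traced the observed instabilities to collisions of eigenvalues.
This evidence is numerical.

The second one looks for a weighted norm in which transport and relaxation are both contractions \cite{banda,junk,rheinlander}.
This proves the stability of the fluid at rest for every viscosity.
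Around a moving state, the method applies to collision operators designed for that purpose \cite{otte} and to the entropic equilibrium \cite{ansumali}, whose pressure has an error of order $|u|^4$.
The usual polynomial equilibria have no $H$-theorem \cite{yongluo}.
The failure of such a sufficient condition does not decide whether the scheme is stable.

The third one locates the roots of the characteristic polynomial by the Cohn--Schur algorithm \cite{miller}.
It has been applied to scalar equations \cite{ginzburg} and to the one-dimensional fluid \cite{hosseini}.
Bellotti, Caetano, Dubois and Graille \cite{bcdg} recently used it to find the full stability region of a three-velocity scheme for advection.
They treat separately the parameters for which the Cohn--Schur transform vanishes, and they decide the borderline cases through the multiplicities of the roots on the unit circle.

We follow \cite{bcdg} in using multiplicities to pass from the location of the roots to power-boundedness.
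For the fluid in two or three dimensions the polynomial has degree $9$, $19$ or $27$, and we do not run the recursion.
However, its degenerate branch is exactly the inviscid limit, so that the multiple roots on the unit circle govern the stability at small viscosity.
We compute enough of them to obtain a necessary condition, and we prove a sufficient condition of the same order.

The critical speed turns out to be of order $\nu^{1/2}$ for the standard equilibrium and of order $\nu^{1/3}$ for the product equilibrium.
The second order is a barrier for all admissible equilibria.
To our knowledge, neither the stability of small non-zero speeds for all $\nu>0$, nor these laws, nor the barrier had been proved.
The results are sharp up to multiplicative constants; we do not determine the exact boundary of the stability region.

Section~\ref{sec:scheme} describes the scheme and Section~\ref{sec:consistency} the admissible equilibria.
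Section~\ref{sec:stability} states the results.
The sufficient condition is proved in Section~\ref{sec:sufficient} and the necessary one in Section~\ref{sec:necessary}.
No step relies on a computer.

\section{Description of the scheme}\label{sec:scheme}

We work in lattice units, with one of the following sets $\V\subset\mathbb{Z}^d$ of velocities.
For D2Q9 and D3Q27, $\V=\{-1,0,1\}^d$ and the weights $w^0_c$ are the tensor products of $(\frac16,\frac23,\frac16)$.
For D3Q19, $\V=\{c\in\mathbb{Z}^3:|c|^2\leq2\}$ and $w^0_c=\frac13,\frac1{18},\frac1{36}$ for $|c|^2=0,1,2$.

Vectors of $\mathbb{C}^\V$ are viewed as functions of $c$ and are multiplied pointwise. We write
\[
\ip{a}{b}=\sum_{c\in\V}a_cb_c,\qquad \ip{a}{b}_I=\sum_{c\in I}a_cb_c,\qquad \E[a]=\ip{w^0}{a},
\]
without complex conjugation.
The space of complex affine functions of $c$ is denoted by $\A$, and $e_1,\dots,e_d$ is the canonical basis of $\mathbb{R}^d$.

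Given an equilibrium $F:\mathbb{R}^d\to\mathbb{R}^\V$ and a relaxation parameter $0<\omega\leq2$, one step of the scheme is
\[
f_c^{n+1}(x+c)=f_c^n(x)+\omega\bigl(\rho\,F_c(j/\rho)-f_c^n(x)\bigr),\qquad x\in\mathbb{Z}^d,
\]
where $\rho=\ip{1}{f^n(x)}$ and $j=\ip{c}{f^n(x)}$.
The viscosity $\nu$ and the shifted relaxation time $\tau$ are defined by
\[
\tau=3\nu=\frac1\omega-\frac12\in[0,\infty).
\]
Linearization around the uniform flow of velocity $u$, followed by a Fourier transform, gives the amplification matrix
\begin{equation}\label{eq:G}
G(\xi)=T(\xi)\bigl((1-\omega)\mathrm{Id}+\omega E\bigr),\qquad \xi\in(\mathbb{R}/2\pi\mathbb{Z})^d,
\end{equation}
where $T(\xi)=\operatorname{diag}(e^{-i\xi\cdot c})$ and
\[
Ef=\ip{1}{f}\,F(u)+\ip{c-u}{f}\cdot\nabla F(u).
\]
Throughout, $u$ is small.
Unless stated otherwise, the constants in $O(\cdot)$, $\lesssim$ and $\asymp$ depend only on the lattice and on $F$.

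\section{Consistency}\label{sec:consistency}

\begin{definition}[admissible equilibrium]\label{def:adm}
An equilibrium $F$, smooth near $u=0$, is \emph{admissible} if it is invariant under the signed permutations of the coordinates acting on $c$ and $u$ together, if $F=w^0(1+3c\cdot u)+O(|u|^2)$, and if
\[
\ip{1}{F}=1,\qquad \ip{c}{F}=u,\qquad \ip{c\otimes c}{F}=\tfrac13\mathrm{Id}+u\otimes u.
\]
\end{definition}

These are the usual conditions for consistency with the isothermal Navier--Stokes equations.
The Euler fluxes are exact, while the viscous stress has an error that is cubic in the velocity \cite{qianzhou}.
The \emph{standard} equilibrium \cite{qian} and, on D2Q9 and D3Q27, the \emph{product} equilibrium \cite{karlin} are
\begin{align*}
\Fs&=w^0\bigl(1+3c\cdot u+\tfrac92(c\cdot u)^2-\tfrac32|u|^2\bigr),\\
\Fp&=w^0\prod_{\alpha=1}^d\bigl(1+3c_\alpha u_\alpha+\tfrac92(c_\alpha^2-\tfrac13)u_\alpha^2\bigr).
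\end{align*}
On D2Q9 we also consider the \emph{cubic} equilibrium $\Fc$, obtained by deleting the term of degree four in $u$ from $\Fp$.
All three are admissible.

We compare $F$ with the entropic equilibrium \cite{ansumali}.
This is the probability vector $w=w(u)$ of mean $u$ of the form $w_c=w^0_ce^{\lambda\cdot c}/Z$, where $\lambda\in\mathbb{R}^d$ and $Z>0$.
Since $\lambda=3u+O(|u|^3)$, we have $w=\Fs+O(|u|^3)$.
On D2Q9 and D3Q27, $w$ is a tensor product, and the relation $16w_{1}w_{-1}=w_0^2$ for each factor gives
\begin{equation}\label{eq:pressure}
\ip{c_\alpha^2}{w}=\tfrac13\bigl(2\sqrt{1+3u_\alpha^2}-1\bigr)=\tfrac13+u_\alpha^2-\tfrac34u_\alpha^4+O(u_\alpha^6).
\end{equation}
Hence $w=\Fp+O(|u|^4)$.

Let $V=\frac13\mathrm{Id}+O(|u|^2)$ be the covariance matrix of $w$, and let $D=F-w$.
For $\psi\in\A$, set
\begin{equation}\label{eq:Phi}
\Phi\psi=\psi(u)F+(V\nabla\psi)\cdot\nabla F,\qquad
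\Delta\psi=\psi(u)D+(V\nabla\psi)\cdot\nabla D.
\end{equation}
Differentiating $w$ with respect to $\lambda$ gives $(c-u)w=V\nabla w$.
Moreover, $D$ has zero mass and momentum for all $u$. Therefore
\begin{equation}\label{eq:split}
\Phi\psi=w\psi+\Delta\psi,\qquad \ip{\chi}{\Delta\psi}=0\qquad(\chi,\psi\in\A).
\end{equation}
Thus $\Phi$ is a real isomorphism from $\A$ onto the range of $E$, and $E$ is the projector on this range along the annihilator of $\A$.
We put $\kappa=\|\Delta\|$.

\begin{definition}\label{def:H}
For $p\in\{2,3\}$, an admissible equilibrium satisfies $(H_p)$ if $D=O(|u|^{p+1})$ and if, for each $\alpha$, the range of $E$ contains a real vector $v=w^0c_\alpha+O(|u|)$ such that $v_c=O(|u|^{2p-1})$ whenever $c_\alpha=0$.
\end{definition}

Under $(H_p)$ we have $\kappa\lesssim|u|^p$.

\begin{lemma}\label{lem:H}
The equilibria $\Fs$ and $\Fc$ satisfy $(H_2)$, and $\Fp$ satisfies $(H_3)$.
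\end{lemma}

\begin{proof}
The bounds on $D$ follow from the expansions of $w$ above.
For $F=\Fs$, take $v=\frac13\partial_\alpha F+u_\alpha(F-u\cdot\nabla F)$.
We have $F-u\cdot\nabla F=w^0+O(|u|^2)$, and $\partial_\alpha F=-3u_\alpha w^0$ where $c_\alpha=0$, so $v=O(|u|^3)$ there.
For $\Fc$, take $v=\Phi c_\alpha$, which equals $\Delta c_\alpha=O(|u|^3)$ where $c_\alpha=0$.
For $F=\Fp$, the vector $v=\frac13\partial_\alpha F+u_\alpha F/(1-\frac32u_\alpha^2)$ vanishes where $c_\alpha=0$.
\end{proof}

\section{Stability}\label{sec:stability}

\subsection{Reminder on self-inversive polynomials}

A polynomial $\varphi$ of degree $N$ is a \emph{von Neumann polynomial} if its roots lie in the closed unit disk.
Put $\varphi^\star(z)=z^N\overline{\varphi(1/\bar z)}$.
The Cohn--Schur transform of $\varphi$ is $(\varphi^\star(0)\varphi-\varphi(0)\varphi^\star)/z$, and it lowers the degree in the recursive test of \cite{miller}.
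When it vanishes, $\varphi$ is \emph{self-inversive}: its roots are symmetric with respect to the unit circle.
Such a polynomial is von Neumann only if all its roots are on the circle.
Under a self-inversive perturbation a simple root stays on the circle, so only multiple roots can leave it.

\subsection{Definition of stability and characteristic polynomial}

\begin{definition}[stability]\label{def:stab}
The scheme is \emph{stable} at $(\nu,u)$ if $\|G(\xi)^n\|$ is bounded independently of $n\in\mathbb{N}$ and $\xi$.
It is \emph{exponentially unstable} if, for some $\xi$, the polynomial $P(z;\xi)=\det(z-G(\xi))$ has a root with $|z|>1$.
\end{definition}

Given $(z,\xi)$, set $\zeta_c=ze^{i\xi\cdot c}$ and
\begin{equation}\label{eq:g}
g_c=\frac{\zeta_c-1}{\tau(\zeta_c-1)+\frac12(\zeta_c+1)},\qquad
\B(\chi,\psi)=\ip{g\chi}{\Phi\psi}\quad(\chi,\psi\in\A).
\end{equation}
The denominator equals $(\zeta_c-1+\omega)/\omega$.
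It does not vanish if $|z|>1$, nor if $|z|=1$ and $\tau>0$.

\begin{proposition}\label{prop:char}
Wherever $g$ is finite,
\[
P(z;\xi)=C_0\det\B\,\prod_{c\in\V}\bigl(z-(1-\omega)e^{-i\xi\cdot c}\bigr),
\]
with $C_0\neq0$ independent of $z$ and $\xi$.
\end{proposition}

\begin{proof}
Let $Mf=(\ip1f,\ip cf)$, so that $E=\Phi(M\Phi)^{-1}M$.
Factor $z-(1-\omega)T$ out of $z-G$ and use $\det(\mathrm{Id}-XY)=\det(\mathrm{Id}-YX)$.
The remaining factor is
\[
\det\Bigl(M\bigl(\mathrm{Id}-\omega(z-(1-\omega)T)^{-1}T\bigr)\Phi\Bigr)\big/\det(M\Phi),
\]
and the diagonal matrix in the middle has entries $g_c/\omega$.
\end{proof}

For $\nu=0$, changing $z$ into $1/\bar z$ changes $g$ into $-\bar g$.
Hence $P$ is self-inversive for every $u$ and $\xi$: the inviscid scheme always falls in the degenerate branch of the Cohn--Schur test.

\subsection{Main result: the stability condition}

\begin{theorem}\label{thm:main}
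Take $F=\Fs$ and $p=2$ on D2Q9, D3Q19 or D3Q27, or $F=\Fp$ and $p=3$ on D2Q9 or D3Q27.
There are $\delta,C>0$ such that, for $|u|\leq\delta$,
\begin{itemize}
\item the scheme is stable if $\nu>0$ and $\nu\geq C|u|^p$;
\item the scheme is exponentially unstable if $u\neq0$ and $0\leq\nu\leq\delta|u|^p$.
\end{itemize}
On D3Q19, the second statement is for $u$ in a coordinate plane.
\end{theorem}

\begin{theorem}[cubic barrier]\label{thm:barrier}
Let $F$ be any admissible equilibrium on one of the three lattices.
There is $\delta>0$ such that the scheme is exponentially unstable whenever $u$ lies in a coordinate plane, $0<|u|\leq\delta$ and $0\leq\nu\leq\delta|u|^3$.
\end{theorem}

On D2Q9, the condition on the plane is empty.
Some of the instabilities come with explicit constants.

\begin{proposition}\label{prop:explicit}
On D2Q9, fix a unit vector $\theta$ and $\nu'>0$.
The scheme with $u=r\theta$ and $\nu=\nu'r^p$ is exponentially unstable for all small $r>0$ in each of these cases:
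\begin{itemize}
\item $F=\Fs$, $p=2$ and $\nu'\leq0.11\,|\theta_1\theta_2|$;
\item $F=\Fc$, $p=2$ and $\nu'<\frac12|\theta_1\theta_2|$;
\item $F=\Fp$, $p=3$ and $\nu'\leq0.038\,|\theta_1|^3$.
\end{itemize}
\end{proposition}

\begin{proof}[Proof of Thm.~\ref{thm:main}, Thm.~\ref{thm:barrier} and Prop.~\ref{prop:explicit}]
Stability follows from Lemma~\ref{lem:H} and Prop.~\ref{prop:stable}.
Instability follows from Prop.~\ref{prop:unstable} on D2Q9 and from Section~\ref{sec:3d} in dimension three.
The explicit constants are obtained in Section~\ref{sec:double} for $\Fs$ and $\Fp$, and in Section~\ref{sec:cubic} for $\Fc$.
\end{proof}

The \emph{critical speed} $U(\nu)$ is the supremum of the $r\geq0$ such that the scheme is stable for all $|u|<r$.

\begin{corollary}\label{cor:speed}
As $\nu\to0$, we have $U(\nu)\asymp\nu^{1/2}$ for $\Fs$ and $\Fc$, and $U(\nu)\asymp\nu^{1/3}$ for $\Fp$.
For every admissible equilibrium, $U(\nu)\lesssim\nu^{1/3}$.
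\end{corollary}

\begin{proof}
The lower bounds follow from Lemma~\ref{lem:H} and Prop.~\ref{prop:stable}.
The upper bounds follow from the two theorems and, for $\Fc$, from Prop.~\ref{prop:explicit}.
\end{proof}

\begin{remark}
The requirement on the pressure in Def.~\ref{def:adm} cannot be dropped from Thm.~\ref{thm:barrier}.
For $F=w$, the projector $E$ is orthogonal for the weights $1/w_c$, so the scheme is stable for all $\nu\geq0$, as is well known.
By \eqref{eq:pressure}, this equilibrium is not admissible.
\end{remark}

\section{Proof of the sufficient condition}\label{sec:sufficient}

In this section $F$ satisfies $(H_p)$ and $\tau>0$.

\subsection{Decomposition of the studied domain}

We call \emph{neutral} the pairs $(z,\xi)=(1,0)$ and $(-1,\pi e_\alpha)$.
The first one carries the conserved moments, and the others carry the staggered momenta, known from lattice gases \cite{zanetti}.
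An energy identity will exclude unstable roots away from these pairs.
Each type of neutral pair then needs its own argument.

Let $z$ be a root of $P(\cdot\,;\xi)$ at which $g$ is finite.
By Prop.~\ref{prop:char} there is $\chi\in\A\setminus\{0\}$ such that
\begin{equation}\label{eq:kernel}
m=g\chi\quad\text{satisfies}\quad\ip{m}{\Phi\psi}=0\quad\text{for all }\psi\in\A.
\end{equation}
From \eqref{eq:g},
\begin{equation}\label{eq:Reg}
\Re g_c=\tau|g_c|^2+r_c,\qquad r_c=\frac{|z|^2-1}{2\,\bigl|1+(\tau+\frac12)(\zeta_c-1)\bigr|^2}.
\end{equation}
Taking $\psi=\bar\chi$ in \eqref{eq:kernel} and using \eqref{eq:split}, we obtain
\begin{equation}\label{eq:energy}
\sum_{c}w_c\bigl(\tau|m_c|^2+r_c|\chi_c|^2\bigr)=-\Re\ip{m}{\Delta\bar\chi}.
\end{equation}

\subsection{Technical lemmas}

\begin{lemma}\label{lem:lattice}
\begin{enumerate}[label=\emph{(\alph*)}]
\item For $\chi,\psi\in\A$ we have $|\chi\psi|\gtrsim|\chi|\,|\psi|$.
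\item If $\chi\in\A\setminus\{0\}$ and $(\zeta-1)\chi=0$, then $(z,\xi)$ is neutral. If $\xi=\pi e_\alpha$, then $\chi$ is a multiple of $c_\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
A quadratic polynomial vanishing at $0$, $\pm e_\alpha$ and $e_\alpha+e_\beta$, for all $\alpha\neq\beta$, is zero.
These points belong to $\V$, so (a) follows by compactness.

In (b), $\xi=0$ forces $z=1$.
Suppose that $\xi_\alpha\neq0$, and let $c$ be $0$ or $e_\beta$ with $\beta\neq\alpha$.
Among the points $c-e_\alpha$, $c$, $c+e_\alpha$ of $\V$, two neighbours cannot both have $\zeta=1$.
So $\chi$ vanishes at $c$ or at both ends, and in either case $\chi(c)=0$.
Thus $\chi$ is a multiple of $c_\alpha$.
Then $\zeta=1$ at $\pm e_\alpha$ and at $e_\alpha+e_\beta$, which gives $\xi=\pi e_\alpha$ and $z=-1$.
\end{proof}

Near a neutral pair $(z_0,\xi_0)$ we write
\[
z=z_0e^s,\qquad\xi=\xi_0+\eta,\qquad\sigma_c=s+i\eta\cdot c,\qquad\varepsilon=|s|+|\eta|.
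\]
When $(1+\tau)\varepsilon$ is small,
\begin{equation}\label{eq:gexp}
g_c=\sigma_c+O\bigl((1+\tau)\varepsilon^2\bigr)\qquad\text{for those $c$ with }\zeta_c=e^{\sigma_c}.
\end{equation}

Let $A(\eta)$ be the Jacobian of the Euler flux in the direction $\eta$, that is $M\bigl((\eta\cdot c)Ef\bigr)=A(\eta)Mf$.
By Def.~\ref{def:adm}, it is similar to
\[
(u\cdot\eta)\mathrm{Id}+\frac1{\sqrt3}\begin{pmatrix}0&\eta^T\\ \eta&0\end{pmatrix}
\]
through a well-conditioned real matrix independent of $\eta$.
Its eigenvalues are $u\cdot\eta$ and $u\cdot\eta\pm|\eta|/\sqrt3$.

\begin{lemma}[roots near $(1,0)$]\label{lem:hydro}
There is $\delta>0$ with the following property.
If $|u|\leq\delta$, $\kappa(1+\tau)\leq\delta\tau$, $P(e^s;\eta)=0$ and $0<(1+\tau)\varepsilon\leq\delta$, then $-\Re s\gtrsim\tau\varepsilon^2$.
\end{lemma}

\begin{proof}
Normalize $|\chi|=1$ in \eqref{eq:kernel}.
By \eqref{eq:gexp} and Lemma~\ref{lem:lattice}(a),
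\[
m=\sigma\chi+O\bigl((1+\tau)\varepsilon^2\bigr),\qquad|m|\gtrsim\varepsilon.
\]
Identify $\chi$ with its coefficients in the basis $(1,c)$.
Then \eqref{eq:kernel} gives $(s+iA(\eta)^T)\chi=O((1+\tau)\varepsilon^2)$.
Hence $s+i\lambda=O((1+\tau)\varepsilon^2)$ for some eigenvalue $\lambda$ of $A(\eta)$, and so $|\eta|\gtrsim\varepsilon$.
The other eigenvalues are at a distance $\gtrsim\varepsilon$ from $\lambda$.
Therefore $\chi=\chi_0+O((1+\tau)\varepsilon)$ with $A(\eta)^T\chi_0=\lambda\chi_0$, and
\[
\ip{m}{\Delta\bar\chi}=i\ip{(\eta\cdot c-\lambda)\chi_0}{\Delta\bar\chi_0}+O\bigl(\kappa(1+\tau)\varepsilon^2\bigr).
\]
The vector $(\eta\cdot c-\lambda)\chi_0$ annihilates the range of $\Phi$.
By \eqref{eq:split}, the pairing on the right equals $-\sum_cw_c(\eta\cdot c-\lambda)|\chi_0(c)|^2$, which is real.
So the right-hand side of \eqref{eq:energy} is $O(\kappa(1+\tau)\varepsilon^2)$.
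For small $\delta$ we get $-\sum_cw_cr_c|\chi_c|^2\gtrsim\tau\varepsilon^2$.
Finally, $r_c$ has the sign of $\Re s$ and $|r_c|\lesssim|\Re s|$.
\end{proof}

By symmetry, it is enough to study the staggered pair $(-1,\pi e_1)$.
Let $I=\{c\in\V:c_1=\pm1\}$ and $I_0=\{c\in\V:c_1=0\}$, and let $\A'\subset\A$ be the space of functions independent of $c_1$.
We have $\zeta=e^\sigma$ on $I$ and $\zeta=-e^\sigma$ on $I_0$, so that
\begin{equation}\label{eq:h}
1/g=h:=\tau+\tfrac12\tanh(\sigma/2)\qquad\text{on }I_0.
\end{equation}

\begin{lemma}[the staggered root]\label{lem:stag}
For small $u$ there is a real $\psi_*\in c_1+\A'$ such that the restriction $y$ of $\Phi\psi_*$ to $I_0$ satisfies
\[
\ip{\chi'}{y}_{I_0}=0\quad(\chi'\in\A'),\qquad \psi_*-c_1=O(\kappa),\qquad |y|\lesssim|u|^{2p-1}.
\]
Moreover, $-1$ is a simple root of $P(\cdot\,;\pi e_1)$ for every $\tau>0$.
\end{lemma}

\begin{proof}
The form $\ip{\chi'}{\Phi\psi'}_{I_0}$ on $\A'\times\A'$ is close to a fixed Gram matrix, so it is uniformly invertible.
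This defines $\psi_*$.
Since $\Phi c_1=\Delta c_1$ on $I_0$, we have $\psi_*-c_1=O(\kappa)$.
A multiple of the vector $v$ of $(H_p)$, with factor $1+O(|u|)$, equals $\Phi\psi$ for some $\psi\in c_1+\A'$.
The same invertibility gives $\psi_*-\psi=O(|u|^{2p-1})$, and the bound on $y$ follows.

Now fix $\tau$ and $u$, take $\eta=0$ and let $s\to0$.
Then $g=s+O(s^2)$ on $I$, and $g=1/\tau+O(s)$ on $I_0$.
The form $\B$ is invertible on $\A'\times\A'$ at $s=0$.
The entries $\B(c_1,\psi')$ and $\B(\chi',\psi_*)$ are $O(s)$ for $\chi',\psi'\in\A'$.
Finally, $\B(c_1,\psi_*)=(\frac13+O(|u|))s+O(s^2)$.
So $\det\B$ has a simple zero at $s=0$.
\end{proof}

\subsection{Location of the roots}

\begin{proposition}\label{prop:roots}
There is $\delta>0$ such that, if $|u|\leq\delta$ and $|u|^p\leq\delta\tau$, every pair $(z,\xi)$ with $P(z;\xi)=0$ and $|z|\geq1$ is neutral.
\end{proposition}

\begin{proof}
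Otherwise there is a sequence of counterexamples, whose index we omit, along which $u\to0$ and $|u|^p/\tau\to0$.
In particular $\kappa(1+\tau)/\tau\to0$.
Normalize $|\chi|=1$ and assume that $\chi\to\chi_\infty$ and that $\xi$ converges.

Since $r_c\geq0$, \eqref{eq:energy} gives $\tau|m|\lesssim\kappa$, hence $(1+\tau)|m|\to0$.
From $\zeta-1=g/(1-(\tau+\frac12)g)$ we deduce that $(1+\tau)(\zeta_c-1)\to0$ wherever $\chi_\infty(c)\neq0$.
By Lemma~\ref{lem:lattice}(b), $(z,\xi)$ tends to a neutral pair.
We then have $(1+\tau)\sigma\chi_\infty\to0$, so $(1+\tau)\varepsilon\to0$ by Lemma~\ref{lem:lattice}(a).
Also $\varepsilon>0$ and $\Re s\geq0$.
Lemma~\ref{lem:hydro} excludes the limit $(1,0)$, and we may assume that the limit is $(-1,\pi e_1)$.

Rescale $\chi$ so that $\chi=c_1+\chi'$, where $\chi'\in\A'$ tends to $0$, and put $\mu=|m|$.
By \eqref{eq:gexp} on $I$ and \eqref{eq:h} on $I_0$,
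\begin{equation}\label{eq:mu}
\varepsilon\lesssim\mu,\qquad|\chi'|\lesssim(\tau+\varepsilon)\mu.
\end{equation}

First, take $\psi=\psi_*+\bar\chi'$ in \eqref{eq:kernel}.
On $I$, the vector $\varrho=\Phi\psi_*-wc_1$ is real and $O(\kappa)$. We obtain
\[
\sum_cw_cg_c|\chi_c|^2+\ip{gc_1}{\varrho}_I+\ip{g\chi'}{\varrho}_I+\ip{m}{\Delta\bar\chi'}+\ip{m}{y}_{I_0}=0.
\]
The real part of the second term is $O(\kappa)\sum_I\Re g_c$.
It is absorbed by the first term, because $\Re g\geq0$ and $|\chi|\to1$ on $I$.
By \eqref{eq:mu}, the third and fourth terms are $O(\kappa(\tau+\varepsilon)\mu^2)=o(\tau\mu^2)$.
With \eqref{eq:Reg}, it follows that
\begin{equation}\label{eq:first}
\tau\mu^2\lesssim|\ip{m}{y}_{I_0}|,\qquad\text{hence}\qquad\varepsilon\lesssim\mu\lesssim|y|/\tau.
\end{equation}

Second, we show that $m$ is almost affine on $I_0$.
Write $m=a_0+a\cdot c+m^\perp$ on $I_0$, where $m^\perp$ is orthogonal to $\A'$ for the weights $w^0$.
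For $\beta\neq1$, \eqref{eq:kernel} with $\psi=c_\beta$ gives $\E[mc_\beta]=O(|u|\mu)$.
On $I$ we have $m=\sigma c_1+O((1+\tau)\varepsilon\mu)$, and $\E[\sigma c_1c_\beta]=0$ by symmetry.
Therefore
\[
|a|\lesssim\bigl(|u|+(1+\tau)\varepsilon\bigr)\mu.
\]
Since $hm=\chi'$ belongs to $\A'$,
\[
\sum_{I_0}w^0h\,|m^\perp|^2=-\sum_{I_0}w^0h\,(a_0+a\cdot c)\,\overline{m^\perp}.
\]
Here $\Re h\geq\tau$ and $h=\tau+\sigma/4+O(\varepsilon^3)$.
So $h(a_0+a\cdot c)$ is affine up to $O(\varepsilon|a|+\varepsilon^3\mu)$, and
\begin{equation}\label{eq:second}
\tau|m^\perp|\lesssim\bigl(|u|+(1+\tau)\varepsilon\bigr)\mu^2.
\end{equation}

Finally, $\ip{m}{y}_{I_0}=\ip{m^\perp}{y}_{I_0}$ by Lemma~\ref{lem:stag}.
Combining \eqref{eq:first} and \eqref{eq:second}, we find
\[
\tau^2\lesssim|y|\,|u|+\frac{1+\tau}{\tau}|y|^2\lesssim|u|^{2p}+\frac{|u|^{4p-2}}{\min(\tau,1)}.
\]
As $4p-2\geq3p$ and $|u|^p=o(\min(\tau,1))$, the right-hand side is $o(\tau^2)$.
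This is a contradiction.
\end{proof}

\subsection{Power-boundedness}

\begin{proposition}\label{prop:stable}
Under $(H_p)$, there is $\delta>0$ such that the scheme is stable whenever $\tau>0$, $|u|\leq\delta$ and $|u|^p\leq\delta\tau$.
\end{proposition}

\begin{proof}
Choose $\delta$ so that the results above apply.
In this proof the constants may depend on $\tau$ and $u$.
By compactness, it suffices to bound the powers of $G$ near each $\xi_0$.

If $\xi_0$ is neither $0$ nor one of the $\pi e_\alpha$,  the spectral radius of $G(\xi_0)$ is less than one by Prop.~\ref{prop:roots}, and there is nothing more to do.
If $\xi_0=\pi e_\alpha$, the only eigenvalue on the circle is $-1$, and it is simple.
Its continuation has a bounded spectral projector and modulus at most one, which gives the bound.

At $\xi_0=0$, the eigenvalue $1$ is multiple but semisimple, and the other eigenvalue is $1-\omega\in(-1,1)$.
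The part of $G(\eta)$ associated with the eigenvalues near $1$ is smoothly similar to $\mathrm{Id}-iA(\eta)+O(|\eta|^2)$.
The matrix $A(\eta)/|\eta|$ is uniformly diagonalizable, and its distinct eigenvalues are uniformly separated.
A well-conditioned similarity therefore splits this part into blocks $(1-i\lambda)\mathrm{Id}+O(|\eta|^2)$ of size at most two.
Put each block in triangular form by a unitary matrix.
The off-diagonal entry is $O(|\eta|^2)$, and by Lemma~\ref{lem:hydro} the diagonal entries have modulus at most $1-C^{-1}|\eta|^2$.
The $n$-th power is then bounded by $1+Cn|\eta|^2(1-C^{-1}|\eta|^2)^{n-1}$, which is bounded in $n$ and $\eta$.
\end{proof}

\section{Proof of the necessary condition}\label{sec:necessary}

Except in Section~\ref{sec:3d}, the lattice is D2Q9 and $F$ is any admissible equilibrium.

\subsection{The index of an equilibrium}

Put $X=c_1^2-\frac13$ and $Y=c_2^2-\frac13$.
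The functions $1$, $c_1$, $c_2$, $X$, $Y$, $c_1c_2$, $c_1Y$, $c_2X$, $XY$ form a basis of $\mathbb{R}^\V$, orthogonal for the weights $w^0$.
The vector $D$ annihilates $1$, $c_1$, $c_2$ and $c_1c_2$.
By \eqref{eq:pressure} and the symmetries, its other moments are
\begin{align*}
d_X&=\ip XD=\tfrac34u_1^4+O(u_1^6),& d_Y&=\ip YD=\tfrac34u_2^4+O(u_2^6),\\
d_1&=\ip{c_1Y}D=b_1u_1u_2^2+b_2u_1^3+O(|u|^5),& d_2&=\ip{c_2X}D=d_1(u_2,u_1),\\
d_R&=\ip{XY}D=b_0|u|^2+O(|u|^4),
\end{align*}
for some real $b_0$, $b_1$, $b_2$.
The \emph{index} of $F$ is $p=1$ if $b_0\neq0$, $p=2$ if $b_0=0$ and $(b_1,b_2)\neq(0,0)$, and $p=3$ otherwise.
Then $D=D^\circ+O(|u|^{p+2})$, where $D^\circ$ is homogeneous of degree $p+1$.
From now on, $d_X,d_Y,d_1,d_2,d_R$ denote the moments of $D^\circ$.

The standard equilibrium has index $2$, with $d_1=-u_1u_2^2$.
The product equilibrium has index $3$, with $d_R=0$.
The term $\frac34u_1^4$ does not depend on $F$, and it is the cause of the barrier.

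Consider a sequence of parameters such that
\begin{equation}\label{eq:seq}
u\to0,\qquad u/|u|\to\theta,\qquad\tau/|u|^p\to\tau'\in[0,\infty).
\end{equation}
By \eqref{eq:Phi}, $\Delta\psi/|u|^p$ tends to $\Delta^\circ\psi=\frac13\nabla\psi\cdot\nabla D^\circ(\theta)$.

For $q=(q_0,q_1,q_2)$, write
\[
z=e^{2iq_0},\qquad\xi=2(q_1,q_2),\qquad t_c=\tan(q_0+q_1c_1+q_2c_2).
\]
Then $g=2it/(1+2i\tau t)$, and $|z|>1$ means $\Im q_0<0$.
Near a point where $t$ is finite, \eqref{eq:split} gives
\begin{equation}\label{eq:SN}
\frac{\B}{2i}=S(q,u)+|u|^pN,\qquad S(q,u)(\chi,\psi)=\ip{t\chi}{w\psi},
\end{equation}
where, locally uniformly in $q$,
\[
N(\chi,\psi)\longrightarrow\ip{t\chi}{\Delta^\circ\psi}-i\Gamma(\chi,\psi),\qquad\Gamma(\chi,\psi)=2\tau'\,\E[t^2\chi\psi].
\]
For real $q$, both $S$ and the first term of this limit are real.
This is how the self-inversive character of the inviscid polynomial enters the proof.
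We measure the lack of symmetry by
\[
\Omega(\chi,\psi)=\ip{t\chi}{\Delta^\circ\psi}-\ip{t\psi}{\Delta^\circ\chi}.
\]

\subsection{Splitting of a conical double root}

The next lemma is a version of the unfolding of a diabolic point by a non-Hermitian perturbation; compare \cite{kirillov}.

Let $S(q)$ be a holomorphic family of symmetric $3\times3$ matrices, real for real $q$.
A point $q^*\in\mathbb{R}^3$ is \emph{conical} if
\begin{itemize}
\item the kernel $K$ of $S(q^*)$ has dimension two;
\item the map $x\mapsto(\mathrm{d}S(q^*)x)|_K$ is a bijection from $\mathbb{R}^3$ onto the real symmetric forms on $K$;
\item the form $L=\partial_{q_0}S(q^*)|_K$ is positive definite.
\end{itemize}

\begin{lemma}\label{lem:cone}
Let $q^*$ be conical for $S$.
Let $S_n\to S$ and $N_n\to N$ uniformly on a complex neighbourhood of $q^*$, all maps being holomorphic, with $S_n$ symmetric and real for real $q$.
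In a real basis of $K$, assume that $N(q^*)|_K=N'-i\Gamma$, where $N'$ is real, $\Gamma$ is real and symmetric, and
\begin{equation}\label{eq:test}
(N'_{12}-N'_{21})^2>4\det\Gamma.
\end{equation}
Let $\epsilon_n>0$ tend to $0$.
Then, for large $n$, $\det(S_n+\epsilon_nN_n)$ vanishes at a point near $q^*$ with $q_1,q_2$ real and $\Im q_0<0$.
\end{lemma}

\begin{proof}
Complete the basis of $K$ by a real vector.
The only non-zero entry of $S(q^*)$ is then the last diagonal one.
Let $Z_n$ and $Z$ be the $2\times2$ Schur complements of this entry in $S_n$ and $S$.
We have $Z(q^*)=0$ and $\mathrm{d}Z(q^*)=\mathrm{d}S(q^*)|_K$, and $Z_n\to Z$ together with all derivatives.
By the inverse function theorem there are real points $q^n\to q^*$ with $Z_n(q^n)=0$.

Uniformly for bounded $x\in\mathbb{C}^3$, the Schur complement in $S_n+\epsilon_nN_n$ at $q^n+\epsilon_nx$ equals
\[
\epsilon_n\bigl(\mathrm{d}Z(q^*)x+N'-i\Gamma+o(1)\bigr).
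\]
Choose a real $x^0$ such that $\mathrm{d}Z(q^*)x^0$ cancels the symmetric part of $N'$, and take $x=x^0-(i\gamma,0,0)$.
After division by $\epsilon_n^2$, the determinant of the Schur complement tends to the quadratic polynomial
\[
\tfrac14(N'_{12}-N'_{21})^2-\det(\gamma L+\Gamma).
\]
It is positive at $\gamma=0$ and tends to $-\infty$ as $\gamma\to+\infty$, so it has a positive root.
By Hurwitz's theorem, the determinant has a zero with $\Re\gamma>0$ for large $n$.
\end{proof}

\subsection{A double root at rest}\label{sec:double}

Let $\sfk=\sqrt{11/2}$ and $\sfb=\sqrt{3/10}$, and define $q^*$ by
\[
\cot q^*_0=\sfk,\qquad q^*_1=\pi/2,\qquad\tan q^*_2=\sfb.
\]
At this point $t$ is finite.
With $\psi_\flat=\sfk+3\sfb c_2$, one has
\begin{equation}\label{eq:double}
tc_1=3\sfk\,c_1Y-10\sfb\,c_1c_2,\qquad
t\psi_\flat=-\tfrac92X+\tfrac72Y+6XY-6\sfk\sfb\,c_2X.
\end{equation}
Both functions are orthogonal to $\A$.
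Appendix~\ref{sec:appendix} verifies \eqref{eq:double} and shows that $q^*$ is conical for $S(\cdot,0)$, with $K=\operatorname{span}(c_1,\psi_\flat)$.
It also gives $\Gamma|_K=2\tau'\operatorname{diag}(7,\frac{67}5)$.
Since $\partial_1d_Y=0$, \eqref{eq:double} yields
\begin{equation}\label{eq:Odouble}
\Omega(\psi_\flat,c_1)=\Bigl(2\partial_1d_R-\tfrac32\partial_1d_X-\sfk\sfb\,(2\partial_1d_2+3\partial_2d_1)\Bigr)(\theta).
\end{equation}
Apply Lemma~\ref{lem:cone} to \eqref{eq:SN} with $\epsilon_n=|u|^p$.
The scheme is exponentially unstable far enough along the sequence \eqref{eq:seq} as soon as
\begin{equation}\label{eq:crit}
\Omega(\psi_\flat,c_1)^2>\tfrac{16\cdot469}{5}\,\tau'^2.
\end{equation}

For $\Fs$, the left-hand side is $165\,\theta_1^2\theta_2^2$.
For $\Fp$, it is $\frac{81}4\theta_1^6$.
With $\tau'=3\nu'$, the right-hand side is $13507.2\,\nu'^2$.
This proves the first and third cases of Prop.~\ref{prop:explicit}.

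\subsection{Two triple roots at rest}\label{sec:triple}

Here $p\geq2$.
Let $\sfa=\sqrt{3/2}$ and $\varsigma=\pm1$, and take $q^*=(0,\arctan\sfa,\varsigma\arctan\sfa)$.
Then $t$ is odd in $c$ and takes the values $\sfa$, $\varsigma\sfa$, $-4\sfa$, $0$ at $(1,0)$, $(0,1)$, $(1,\varsigma)$, $(1,-\varsigma)$. Hence
\begin{equation}\label{eq:triple}
t=-3\sfa\,(c_1Y+\varsigma c_2X).
\end{equation}
This function is orthogonal to all quadratic polynomials, so $S(q^*,0)=0$.
Using $c_1X=\frac23c_1$ and $c_2Y=\frac23c_2$, we find
\begin{equation}\label{eq:Otriple}
\begin{aligned}
\Omega(1,c_\alpha)&=-\sfa\,\partial_\alpha(d_1+\varsigma d_2)(\theta),\\
\Omega(c_1,c_2)&=-\sfa\bigl(\partial_2(d_R+\tfrac13d_Y)-\varsigma\,\partial_1(d_R+\tfrac13d_X)\bigr)(\theta).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:triple}
Assume that $p\geq2$, that $\tau'=0$ and that the form \eqref{eq:Otriple} is non-zero for one choice of $\varsigma$.
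Then the scheme is exponentially unstable far enough along the sequence \eqref{eq:seq}.
\end{lemma}

\begin{proof}
Put $q=q^*+|u|x$ and divide \eqref{eq:SN} by $|u|$.
Since $w=w^0(1+3u\cdot c)+O(|u|^2)$, the form $S(q,u)/|u|$ converges, locally uniformly in $x$, to
\[
\tilde S(x)(\chi,\psi)=\E\bigl[(1+t^2)(x_0+x_1c_1+x_2c_2)\chi\psi\bigr]+3\,\E\bigl[t\,(\theta\cdot c)\chi\psi\bigr],
\]
with $t$ given by \eqref{eq:triple}.
The last term vanishes if $\chi$ or $\psi$ is constant.
On linear functions, its matrix is
\[
-\frac{2\sfa}3\begin{pmatrix}\varsigma\theta_2&\varsigma\theta_1+\theta_2\\ \varsigma\theta_1+\theta_2&\theta_1\end{pmatrix}.
\]
The determinant is $-\frac49\sfa^2(\theta_1^2+\varsigma\theta_1\theta_2+\theta_2^2)<0$.

Choose a real basis $(\psi_0,\psi_1,\psi_2)$ of $\A$, orthonormal for $\E[(1+t^2)\chi\psi]$, with $\psi_0$ constant and with $\psi_1,\psi_2$ linear and diagonalizing this matrix.
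By parity,
\[
\tilde S(x)=\begin{pmatrix}x_0&y_1&y_2\\y_1&x_0+h_1&0\\y_2&0&x_0+h_2\end{pmatrix},\qquad h_1h_2<0,
\]
where $(y_1,y_2)$ is an invertible real linear function of $(x_1,x_2)$.

At the two real points $x_0=-h_1$, $y_1=0$, $y_2=\pm\sqrt{h_1(h_1-h_2)}$, the kernel has the basis $(\psi_1,\ y_2\psi_0+h_1\psi_2)$.
In this basis, the derivatives of $\tilde S$ with respect to $x_0$, $y_1$ and $y_2$ restrict to
\[
\begin{pmatrix}1&0\\0&y_2^2+h_1^2\end{pmatrix},\qquad
\begin{pmatrix}0&y_2\\y_2&0\end{pmatrix},\qquad
\begin{pmatrix}0&0\\0&2h_1y_2\end{pmatrix}.
\]
So both points are conical.
If $\Omega$ vanishes on both kernels, then $\Omega(\psi_1,\psi_0)=\Omega(\psi_1,\psi_2)=0$.
Exchanging the indices $1$ and $2$ gives two more conical points, and if $\Omega$ also vanishes on their kernels, then $\Omega(\psi_2,\psi_0)=0$.

As $\Omega\neq0$, it is non-zero on at least one of the four kernels.
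Lemma~\ref{lem:cone} applies at that point, in the variable $x$, with $\Gamma=0$ and $\epsilon_n=|u|^{p-1}$.
\end{proof}

\subsection{Instability on D2Q9}

\begin{proposition}\label{prop:unstable}
Let $F$ be admissible on D2Q9, with index $p$.
There is $\delta>0$ such that the scheme is exponentially unstable for $0<|u|\leq\delta$ and $0\leq\tau\leq\delta|u|^p$.
\end{proposition}

\begin{proof}
Otherwise there is a sequence \eqref{eq:seq} with $\tau'=0$ along which the scheme is never exponentially unstable.
By symmetry we may assume that $\theta_1\neq0$.
By \eqref{eq:crit}, the expression \eqref{eq:Odouble} vanishes.
If $p\geq2$, Lemma~\ref{lem:triple} shows that the expressions \eqref{eq:Otriple} vanish for both signs $\varsigma$.
\begin{itemize}
\item If $p=1$, then \eqref{eq:Odouble} equals $4b_0\theta_1\neq0$.
\item If $p=2$, then $\nabla d_1(\theta)=\nabla d_2(\theta)=0$. In particular
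\[
b_1\theta_1\theta_2=0,\qquad b_1\theta_2^2+3b_2\theta_1^2=0,\qquad b_1\theta_1^2+3b_2\theta_2^2=0,
\]
which forces $b_1=b_2=0$.
\item If $p=3$, then $d_1=d_2=0$ and $\partial_1d_X(\theta)=3\theta_1^3$.
The triple roots give $\partial_1d_R(\theta)=-\theta_1^3$, and \eqref{eq:Odouble} then equals $-\frac{13}2\theta_1^3\neq0$.
\end{itemize}
Each case is a contradiction.
\end{proof}

Since $p\leq3$, this proves Thm.~\ref{thm:barrier} on D2Q9, as well as the second part of Thm.~\ref{thm:main} on that lattice.

\subsection{Instability in dimension three}\label{sec:3d}

Let $\Pi$ denote summation over $c_3$.
It maps $\mathbb{C}^\V$ onto the space of D2Q9 populations, and it maps $w^0$ to the D2Q9 weights.
If $F$ is admissible, then so is $\bar F(u_1,u_2)=\Pi F(u_1,u_2,0)$.
Moreover, $\Pi F$ is even in $u_3$, so $\partial_3\Pi F=0$ at $u_3=0$.

For $u_3=0$ and $\xi_3=0$ we thus have $\Pi G=\bar G\Pi$, where $\bar G$ is the matrix \eqref{eq:G} of $\bar F$.
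Every eigenvalue of $\bar G$ is then an eigenvalue of $G$, and Prop.~\ref{prop:unstable} applies.
If $F$ is the standard or the product equilibrium, so is $\bar F$.

On D3Q27, $\Pi\Fs$ and $\Pi\Fp$ do not depend on $u_3$, so the relation $\Pi G=\bar G\Pi$ holds for every $u$.
It suffices to label the axes so that $u_3$ is the component of least modulus.
This completes the proofs of Thm.~\ref{thm:main} and Thm.~\ref{thm:barrier}.

\subsection{The staggered instability of the cubic equilibrium}\label{sec:cubic}

It remains to prove the second case of Prop.~\ref{prop:explicit}.
The equilibrium $\Fc$ has index $3$, with $d_R=-u_1^2u_2^2$.
Its instability at $\nu\asymp|u|^2$ comes from the staggered root, which shows that the condition on $v$ in $(H_3)$ is needed.

Take $\tau=3\nu'|u|^2$ and $\xi=(\pi,\eta)$.
By Lemma~\ref{lem:stag} and its proof, the root near $-1$ and the vector $\chi\in c_1+\A'$ of \eqref{eq:kernel} are analytic in $\eta$.
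For fixed $u$, write
\[
s=i\lambda\eta+s_2\eta^2+\dots,\qquad\chi=c_1+\eta\chi_1+\eta^2\chi_2+\dots,\qquad m=\eta m_1+\eta^2m_2+\dots
\]
On $I$, the expansion $g=\sigma-\tau\sigma^2+O(\sigma^3)$ gives
\[
m_1=i(\lambda+c_2)c_1,\qquad m_2=\bigl(s_2+\tau(\lambda+c_2)^2\bigr)c_1+i(\lambda+c_2)\chi_1.
\]
On $I_0$, \eqref{eq:h} gives
\[
\tau m_1=\chi_1,\qquad\tau m_2+\tfrac i4(\lambda+c_2)m_1=\chi_2.
\]
Put $\chi_1=i\tau\varphi$, with $\varphi\in\A'$.

The equation $\ip{m_1}{\Phi\psi_*}=0$ shows that $\lambda$ is real and $O(|u|)$.
For $\psi\in\A'$, the equation $\ip{m_1}{\Phi\psi}=0$ shows that $\varphi$ is real and that
\[
\tfrac23\E[\varphi\psi]+O(|u|\,|\varphi|)=-u_1\E[c_2\psi]+O(|u|^2).
\]
Hence $\varphi=-\frac32u_1c_2+O(|u|^2)$.

The indicator function of $I_0$ is $\frac23-X$, and $\kappa=O(|u|^3)$. Therefore
\[
\ip{c_2^2}{y}_{I_0}=\ip{Y}{\Delta c_1}_{I_0}+O(|u|^4)=-\tfrac13\partial_1d_R+O(|u|^4)=\tfrac23u_1u_2^2+O(|u|^4).
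\]
Since $y$ annihilates $\A'$, we have $\tau\ip{m_2}{y}_{I_0}=\frac14\ip{c_2\varphi}{y}_{I_0}$.
The equation $\ip{m_2}{\Phi\psi_*}=0$ has real coefficients and now reads
\[
\bigl(\tfrac13+O(|u|)\bigr)s_2=\frac{u_1^2u_2^2}{4\tau}-\frac\tau9+O(|u|^3),
\]
where the last constant depends on $\nu'$.
If $\nu'<\frac12|\theta_1\theta_2|$ and $u$ is small, then $s_2>0$, and so $|z|>1$ for small $\eta\neq0$.
This completes the proof of Prop.~\ref{prop:explicit}.

\section{Conclusion}

We have determined, up to constants, the smallest viscosity that keeps a slow uniform flow linearly stable for the lattice BGK scheme.
It is of order $|u|^2$ for the standard equilibrium and of order $|u|^3$ for the product equilibrium.
On D2Q9, the cubic terms alone do not improve the order of the critical speed: the term of degree four is needed to control the staggered momenta.
No admissible equilibrium goes below $|u|^3$, so that exact Euler fluxes and stability at zero viscosity are incompatible on these lattices.

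The constants in the sufficient condition are not explicit, the bound in Def.~\ref{def:stab} is not claimed to be uniform in $(\nu,u)$, and the constants of Prop.~\ref{prop:explicit} are not claimed to be optimal.
Finding the exact asymptotic constants would require the complete list of multiple roots at rest.
Schemes with several relaxation parameters and domains with boundaries are left open.

\appendix

\section{Expression of the forms at the double root}\label{sec:appendix}

We use $\sfk^2=\frac{11}2$, $\sfb^2=\frac3{10}$ and the averages
\[
\E[c_\alpha^2]=\tfrac13,\qquad\E[X^2]=\E[Y^2]=\E[Xc_1^2]=\E[Yc_2^2]=\tfrac29.
\]
At the point $q^*$ of Section~\ref{sec:double}, the addition formula for the tangent gives the following values.
\[
\begin{array}{c|cc|cc}
&\multicolumn{2}{c|}{t}&\multicolumn{2}{c}{t\psi_\flat}\\
&c_2=0&c_2=\pm1&c_2=0&c_2=\pm1\\ \hline
c_1=0&1/\sfk&(\sfk\pm5\sfb)/4&1&5/2\pm2\sfk\sfb\\
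|c_1|=1&-\sfk&2\sfk\mp10\sfb&-11/2&2\mp4\sfk\sfb
\end{array}
\]
The identities \eqref{eq:double} are read from this table.
They show that $c_1$ and $\psi_\flat$ lie in the kernel of $S(q^*,0)$.
The kernel is not larger, because $\E[t]=3\sfk/22\neq0$.

By orthogonality, \eqref{eq:double} also gives $\E[t^2c_1\psi_\flat]=0$ and
\begin{align*}
\E[(tc_1)^2]&=7,&\E[(t\psi_\flat)^2]&=\tfrac{67}5,\\
\E[c_2(tc_1)^2]&=-\tfrac{40}9\sfk\sfb,&\E[c_2(t\psi_\flat)^2]&=\tfrac49\sfk\sfb.
\end{align*}
The differential of $S(\cdot,0)$ at $q^*$ in the direction $x$ is the form $\E[(1+t^2)(x_0+x_1c_1+x_2c_2)\chi\psi]$.
In the basis $(c_1,\psi_\flat)$, it equals
\[
x_0\begin{pmatrix}22/3&0\\0&99/5\end{pmatrix}
+x_1\,\frac{10\sfk}3\begin{pmatrix}0&1\\1&0\end{pmatrix}
+x_2\,\frac{\sfk\sfb}9\begin{pmatrix}-40&0\\0&22\end{pmatrix}.
\]
The three matrices are linearly independent, and the first one is positive definite.
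Hence $q^*$ is conical.

\begin{thebibliography}{99}

\bibitem{ansumali} S.~Ansumali, I.~V. Karlin and H.~C. \"Ottinger, Minimal entropic kinetic models for hydrodynamics, \emph{Europhys. Lett.} 63 (2003), 798--804.

\bibitem{banda} M.~K. Banda, W.-A. Yong and A.~Klar, A stability notion for lattice Boltzmann equations, \emph{SIAM J. Sci. Comput.} 27 (2006), 2098--2111.

\bibitem{bcdg} T.~Bellotti, F.~Caetano, F.~Dubois and B.~Graille, Numerical analysis of a Lax--Wendroff type lattice Boltzmann scheme for the advection equation, arXiv:2610.32810 (2026).

\bibitem{derosis} A.~De Rosis, When does the moment basis matter in lattice Boltzmann methods?, arXiv:2609.33328 (2026).

\bibitem{ginzburg} I.~Ginzburg, D.~d'Humi\`eres and A.~Kuzmin, Optimal stability of advection-diffusion lattice Boltzmann models with two relaxation times for positive/negative equilibrium, \emph{J. Stat. Phys.} 139 (2010), 1090--1143.

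\bibitem{hosseini} S.~A. Hosseini and I.~V. Karlin, Asymptotic freedom in the lattice Boltzmann theory, \emph{Phys. Rev. E} 110 (2024), 015306.

\bibitem{junk} M.~Junk and W.-A. Yong, Weighted $L^2$-stability of the lattice Boltzmann method, \emph{SIAM J. Numer. Anal.} 47 (2009), 1651--1665.

\bibitem{karlin} I.~Karlin and P.~Asinari, Factorization symmetry in the lattice Boltzmann method, \emph{Physica A} 389 (2010), 1530--1548.

\bibitem{kirillov} O.~N. Kirillov, A.~A. Mailybaev and A.~P. Seyranian, Unfolding of eigenvalue surfaces near a diabolic point due to a complex perturbation, \emph{J. Phys. A} 38 (2005), 5531--5546.

\bibitem{lallemand} P.~Lallemand and L.-S. Luo, Theory of the lattice Boltzmann method: dispersion, dissipation, isotropy, Galilean invariance, and stability, \emph{Phys. Rev. E} 61 (2000), 6546--6562.

\bibitem{miller} J.~J.~H. Miller, On the location of zeros of certain classes of polynomials with applications to numerical analysis, \emph{J. Inst. Math. Appl.} 8 (1971), 397--406.

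\bibitem{otte} P.~Otte and M.~Frank, A structured approach to the construction of stable linear lattice Boltzmann collision operator, \emph{Comput. Math. Appl.} 79 (2020).

\bibitem{qian} Y.~H. Qian, D.~d'Humi\`eres and P.~Lallemand, Lattice BGK models for Navier--Stokes equation, \emph{Europhys. Lett.} 17 (1992), 479--484.

\bibitem{qianzhou} Y.~H. Qian and Y.~Zhou, Complete Galilean-invariant lattice BGK models for the Navier--Stokes equation, \emph{Europhys. Lett.} 42 (1998), 359--364.

\bibitem{rheinlander} M.~Rheinl\"ander, On the stability structure for lattice Boltzmann schemes, \emph{Comput. Math. Appl.} 59 (2010), 2150--2167.

\bibitem{siebert} D.~N. Siebert, L.~A. Hegele Jr. and P.~C. Philippi, Lattice Boltzmann equation linear stability analysis: thermal and athermal models, \emph{Phys. Rev. E} 77 (2008), 026707.

\bibitem{sterling} J.~D. Sterling and S.~Chen, Stability analysis of lattice Boltzmann methods, \emph{J. Comput. Phys.} 123 (1996), 196--206.

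\bibitem{wissocq} G.~Wissocq, P.~Sagaut and J.-F. Boussuge, An extended spectral analysis of the lattice Boltzmann method: modal interactions and stability issues, \emph{J. Comput. Phys.} 380 (2019), 311--333.

\bibitem{yongluo} W.-A. Yong and L.-S. Luo, Nonexistence of $H$ theorems for the athermal lattice Boltzmann models with polynomial equilibria, \emph{Phys. Rev. E} 67 (2003), 051105.

\bibitem{zanetti} G.~Zanetti, Hydrodynamics of lattice-gas automata, \emph{Phys. Rev. A} 40 (1989), 1539--1548.

\end{thebibliography}

\end{document}
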